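# Exact Ramsey degrees of well-founded trees and the strength of the thin set theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ordinal $\alpha$ and every $n$, we classify the finite colourings of $n$-chains in a tree of rank $\alpha$, up to passing to a subtree of the same rank. The Ramsey degree is always finite, and we compute it exactly. We also solve a problem of Causey and Doebele on monochromatic subtrees. The degrees determine the $\Pi^1_1$ proof-theoretic ordinal of every thin set theorem $\mathsf{TS}^n_k$. Finally, $\mathsf{TS}^n_k$ is finitistically reducible exactly when $k$ exceeds the $(n-1)$st ordered Bell number. This extends the Patey–Yokoyama theorem to all dimensions, with a sharp threshold.

## 1. Introduction

A *tree* is a partial order in which the predecessors of each node form a finite chain. It may have many roots, and any subset is a *subtree*. For a well-founded tree $P$, put
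$$\rho_P(t)=\sup_{u>t}(\rho_P(u)+1),\qquad \operatorname{rk}P=\sup_t(\rho_P(t)+1).$$
Ill-founded trees have rank $\infty$. All colourings use finitely many colours.

A *$\delta$-number* is an ordinal $\omega^{\omega^\xi}$. Let $\mathbb E$ consist of $\omega$ and the epsilon numbers; these are the solutions of $2^\kappa=\kappa$. Write $\alpha\to(\beta)^n$ if every colouring of the $n$-chains of any tree of rank $\alpha$ is constant on a subtree of rank $\beta$. Let $\mathfrak R_n=\{\alpha>0:\alpha\to(\alpha)^n\}$.

### Previous results

The class $\mathfrak R_2$ consists of $1$, $2$ and the $\delta$-numbers [C, CD]. Causey and Doebele [CD] classified colourings of nodes in every rank, and of pairs in additively indecomposable ranks. They asked for descriptions of $\mathfrak R_3,\mathfrak R_4,\dots$.

For the related notion of $\alpha$-largeness, ordinal bounds for monochromatic sets are known [KS, KY, LP, MMV]. If one preserves order type instead of rank, countable ordinals have finite Ramsey degrees only below $\omega^\omega$ [MS]. Those degrees were computed in [BGHR].

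For $k\ge2$, the *thin set theorem* $\mathsf{TS}^n_k$ says that every $k$-colouring of $[\mathbb N]^n$ omits a colour on some infinite set. Thus $\mathsf{TS}^n_2$ is Ramsey's theorem. Patey and Yokoyama [PY] proved that $\mathsf{WKL}_0+\mathsf{TS}^2_2$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$, and hence finitistically reducible. See [LPY] for a strengthening, again for pairs. Cholak and Patey [CP] showed that the Catalan numbers give the threshold for cone avoidance. Miyata and Yokoyama [MY] derived bounding principles from the version with arbitrarily many colours.

### New results

Section 2 partitions the decreasing $n$-tuples from $\alpha$ into finitely many *types*. Their number $t_n(\alpha)$ is given by an explicit recursion. The *$P$-type* of a chain in $P$ is the type of its tuple of $\rho_P$-values.

**Theorem A.** *Let $P$ be any tree of ordinal rank $\alpha>0$, and let $n\ge1$.*

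1. *For every colouring of the $n$-chains of $P$ there is a subtree $Q$ of rank $\alpha$ on which $Q$-types equal $P$-types and the colour depends only on the type.*
2. *Every subtree of rank $\alpha$ contains $n$-chains of all $t_n(\alpha)$ $P$-types.*

*Thus $t_n(\alpha)$ is the least $t$ such that every colouring takes at most $t$ values on some subtree of rank $\alpha$.*

| $\alpha$ | $t_2$ | $t_3$ | $t_4$ |
|---|---|---|---|
| $\alpha\in\mathbb E$ | 1 | 1 | 1 |
| $\omega^m$, $1\le m<\omega$ | $m$ | $m^2$ | $m^3$ |
| $\omega^\omega$ | 1 | 3 | 13 |
| $\omega^{\omega^\omega}$ | 1 | 2 | 17 |
| $\omega^{\omega^{\omega^\omega}}$ | 1 | 2 | 11 |
| $\varepsilon_0^{\varepsilon_0}$ | 1 | 3 | 11 |

Put $\exp_0(\xi)=\xi$ and $\exp_{j+1}(\xi)=2^{\exp_j(\xi)}$. Let $\beta^*$ be the least $\delta$-number $\ge\beta$.

**Theorem B.** *For $n\ge2$ and infinite $\beta$, we have $\alpha\to(\beta)^n$ if and only if $\alpha\ge\exp_{n-2}(\beta^*)$. For every $n\ge3$,*
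$$\mathfrak R_n=\{1,\dots,n\}\cup\mathbb E.$$

For a sound theory $T$, let $|T|$ be the supremum of the ranks of the primitive recursive trees that $T$ proves to have no infinite path.

**Theorem C.** *Both $|\mathsf{RCA}_0+\mathsf{TS}^n_k|$ and $|\mathsf{WKL}_0+\mathsf{TS}^n_k|$ equal the least $\delta$-number $\pi>\omega$ with $t_n(\pi)<k$.*

For example, $\mathsf{TS}^3_3$ has ordinal $\omega^{\omega^\omega}$. The ordinal of $\mathsf{TS}^4_k$ is $\varepsilon_0$ for $k\le11$, is $\omega^{\omega^{\omega^\omega}}$ for $k=12,13$, and is $\omega^\omega$ for $k\ge14$. So for $6\le k\le11$ it has the ordinal of $\mathsf{ACA}_0$, although by [CP] it does not imply $\mathsf{ACA}_0$.

Let $\mathrm{Fub}(m)$ be the ordered Bell number, which counts weak orders on $m$ points. Its values for $m=0,1,2,\dots$ are $1,1,3,13,75,\dots$.

**Theorem D.** *If $k>\mathrm{Fub}(n-1)$, then $\mathsf{WKL}_0+\mathsf{TS}^n_k$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$. If $2\le k\le\mathrm{Fub}(n-1)$, then $\mathsf{RCA}_0+\mathsf{TS}^n_k$ proves that $\omega^\omega$ is well ordered, and hence that the Ackermann function is total.*

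We do not determine the exact arithmetical consequences in the second case.

The types use the function $\Delta$ from the stepping-up method [EHR]. Sections 7 and 8 use the Kirby–Paris indicator method as developed in [PY].

## 2. Types

A *labelling* of a tree in $\alpha$ is a strictly decreasing map into $\alpha$. One exists exactly when the rank is at most $\alpha$. A *morphism* is a strictly increasing map between trees.

Let $I(\alpha)$ be the tree of nonempty finite decreasing sequences from $\alpha$. It has rank $\alpha$, and the rank of a node $s$ is its last entry $\bar s$.

Fix a base $\theta\ge2$. Every ordinal has a unique finite expansion $\sum\theta^ba_b$ with *digits* $a_b<\theta$. Its *support* is $\{b:a_b\ne0\}$. Let $\Delta(x,y)=\Delta_\theta(x,y)$ be the largest exponent at which the digits of $x$ and $y$ differ. For $x>y>z$,
$$\Delta(x,y)\in\operatorname{supp}x,\qquad \Delta(x,z)=\max\{\Delta(x,y),\Delta(y,z)\}.\tag{1}$$

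### Typed ordinals

The values of $\Delta$ on a chain are naturally arranged in a tree. We therefore define types for labelled trees as well as for chains.

A *shape* is a finite tree with one root, also viewed as a graph with parent–child edges. A *typed ordinal* $A$ is an ordinal $|A|>0$ together with, for each shape $S$, a partition of the labellings of $S$ in $|A|$ into finitely many *types*. Their number is $t_A(S)$. The types of the $n$-chain are called *$n$-types*.

The basic typed ordinals are these:

- For finite $m$, the type is the labelling itself.
- For $\omega$, the type is the weak order that the labels induce on the nodes.
- For an epsilon number, all labellings of $S$ have the same type.

We use three operations. Each acts in the usual way on the underlying ordinals. Let $x$ be a labelling of $S$.

**Sum $A+B$.** Let $U=\{s:x_s\ge|A|\}$, and write $x_s=|A|+b_s$ on $U$. The type records $U$, the $B$-type of $b$, and the $A$-type of each component of $S\setminus U$.

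**Product $A\cdot B$.** Write $x_s=|A|b_s+a_s$ with $a_s<|A|$. Deleting the edges along which $b$ changes gives a partition $\mathcal P$ of $S$ into connected *fibres*. The type records $\mathcal P$, the $B$-type of $b$ on the contracted shape $S/\mathcal P$, and the $A$-type of $a$ on each fibre.

**Power $\theta^B$, for $\theta\in\{2\}\cup\mathbb E$.** Give each edge the $\Delta_\theta$-value of its endpoints. A *cluster of level $b$* is a component of the graph of edges with $\Delta\le b$ that contains an edge with $\Delta=b$. Any two clusters are nested or disjoint. Under reverse inclusion they form a shape $\mathcal H$, the *cluster tree*, which is labelled by the levels. (It is empty if $|S|=1$.)

Let $K^\circ$ be the cluster $K$ with its proper subclusters contracted. If $K$ has level $b$, the digits at $b$ label $K^\circ$ in $\theta$. The type records $\mathcal H$, the $B$-type of the levels, and the $\theta$-type of each $K^\circ$.

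All combinations of these data occur. For powers, give $x_s$ its prescribed digit at the level of each cluster containing $s$, and zero elsewhere. Hence, with $t_B(\varnothing)=1$,
$$
\begin{aligned}
t_{A+B}(S)&=\sum_U t_B(U)\prod_{K\text{ component of }S\setminus U}t_A(K),\\
t_{A\cdot B}(S)&=\sum_{\mathcal P}t_B(S/\mathcal P)\prod_{K\in\mathcal P}t_A(K),\\
t_{\theta^B}(S)&=\sum_{\mathcal H}t_B(\mathcal H)\prod_{K\in\mathcal H}t_\theta(K^\circ).
\end{aligned}\tag{2}
$$
Here $U$ ranges over ancestor-closed sets and $\mathcal P$ over partitions into connected sets. The family $\mathcal H$ ranges over nested-or-disjoint families of connected sets of size at least two, with $S\in\mathcal H$ unless $|S|=1$.

A chain has at most one $\theta$-type. So the $\theta^B$-type of a tuple is just its cluster tree together with the $B$-type of the levels.

### The normal form

Every $\alpha>0$ is uniquely a non-increasing sum of additively indecomposable ordinals. Every infinite additively indecomposable ordinal is uniquely a non-increasing product of $\delta$-numbers, its *factors*. Define a typed ordinal $[\alpha]$ on $\alpha$ recursively.

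- If $\alpha=1$ or $\alpha\in\mathbb E$, use the basic typed ordinal.
- For a sum as above with $l\ge2$, put $[\mu_1+\dots+\mu_l]=[\mu_1]+[\mu_2+\dots+\mu_l]$.
- For a product as above with $l\ge2$, put $[\pi_1\cdots\pi_l]=[\pi_1]\cdot[\pi_2\cdots\pi_l]$.
- A $\delta$-number $\pi\notin\mathbb E$ equals $2^\nu$ for an infinite additively indecomposable $\nu<\pi$. Let $\pi_1,\dots,\pi_l$ be the factors of $\nu$. If $\pi_1\in\mathbb E$, then $l\ge2$, and we put $[\pi]=\pi_1^{[\pi_2\cdots\pi_l]}$. Otherwise put $[\pi]=2^{[\nu]}$.

In the last clause, $[\pi]=\theta^{[\mu]}$ with $\mu<\pi$ infinite and additively indecomposable, and one of two cases holds:

**(a)** $\theta\in\mathbb E$, and all factors of $\mu$ are at most $\theta$.

**(b)** $\theta=2$, and the first factor of $\mu$ is not in $\mathbb E$. Then $\omega\mu=\mu$, so $\pi=\omega^\mu$.

The types in Theorem A are the $n$-types of $[\alpha]$. Thus (2) computes $t_n(\alpha)$. By induction, $[\alpha]$ has one 1-type if $\alpha$ is additively indecomposable, and one 2-type if $\alpha$ is a $\delta$-number.

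The $[\omega^\omega]$-type of a tuple is the weak order of its consecutive $\Delta_\omega$-values. Therefore $t_n(\omega^\omega)=\mathrm{Fub}(n-1)$.

## 3. Every colouring becomes a function of the type

Call $A$ *Ramsey* if the following holds for all $n$. Whenever $\operatorname{rk}P\ge|A|$ and $f$ colours the chains of $P$ of length at most $n$, there is a morphism $\phi:I(|A|)\to P$ such that
$$f(\phi s_1,\dots,\phi s_j)\text{ depends only on the }A\text{-type of }(\bar s_1,\dots,\bar s_j)$$
for all chains $s_1<\dots<s_j$ with $j\le n$.

**Proposition 1.** *Every $[\alpha]$ is Ramsey. So is every typed ordinal obtained from $[\alpha]$ by repeatedly applying operations $X\mapsto\kappa^X$ with $\kappa\in\mathbb E$.*

*Proof.* Let $\mathcal T$ be generated from $1$ and $\mathbb E$ by sums, products, and powers with base in $\mathbb E$. Every nonzero ordinal underlies a member of $\mathcal T$.

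It suffices to treat $\mathcal T$. Indeed, let $A$ be as in the statement, and replace each base 2 in its definition by $\omega$. This gives $A'\in\mathcal T$, and $|A'|=|A|$ by (b). Reading binary digits as base-$\omega$ digits, recursively, gives an increasing map $e:|A|\to|A'|$. The $A'$-type of $e\circ x$ depends only on the $A$-type of $x$. So $A$ is Ramsey if $A'$ is.

*Contexts.* A *context* $C$ is a finite composition, possibly empty, of operations $X\mapsto A+X$, $X\mapsto A\cdot X$ and $X\mapsto\kappa^X$, with $A\in\mathcal T$ and $\kappa\in\mathbb E$. Each operation consults $X$ on just one shape, namely $U$, $S/\mathcal P$ or $\mathcal H$.

Hence the $C[X]$-type of a labelling of $S$ has two parts:

- an *outer type*, taken from a finite set independent of $X$;
- the $X$-type of an *inner labelling*, whose shape is determined by the outer type and has at most $|S|$ nodes (possibly none).

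An increasing map $e:|X|\to|X'|$ induces an increasing map $C[e]:|C[X]|\to|C[X']|$. It preserves outer types and composes inner labellings with $e$. The ordinal $|C[X]|$ is a strictly increasing continuous function of $\xi=|X|$, which we write as $C(\xi)$.

The following identities of typed ordinals hold, because both sides record the same data:
$$A+(B+1)=(A+B)+1,\qquad A\cdot1=A,\qquad A\cdot(B+1)=A\cdot B+A,$$
$$\kappa^1=\kappa,\qquad \kappa^{B+1}=\kappa^B\cdot\kappa.$$
The last two use that $\kappa$ has one 1-type. By structural induction, every member of $\mathcal T$ is therefore $1$, or $B+1$ with $B\in\mathcal T$, or $C[\kappa]$ with $\kappa\in\mathbb E$.

We now show that $A\in\mathcal T$ is Ramsey, by induction on $|A|$. The case $A=1$ is trivial.

*The case $A=B+1$.* Choose $p\in P$ whose strict descendants form a tree of rank at least $|B|$. Colour each chain $c$ of descendants by $f(c)$, together with $f(p^\frown c)$ when that is defined. Induction gives a morphism $\psi$ on $I(|B|)$. Send the sequence $(|B|)$ to $p$, and send both $s$ and $(|B|)^\frown s$ to $\psi(s)$.

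*The case $A=C[\kappa]$.* It suffices to find, for each $0<\xi<\kappa$, a morphism $\phi_\xi:I(C(\xi))\to P$ on which the colour is a function $F_\xi$ of the $A$-type. There are finitely many such functions, so one occurs for cofinally many $\xi$. We then put $\phi(s)=\phi_\xi(s)$ for the least such $\xi$ with $C(\xi)$ above the first entry of $s$.

Suppose $\kappa=\omega$. Apply induction to $C[M]$ for a large integer $M$. The colour then depends only on the outer type, the weak order of the inner labelling, and its range $Y\subseteq M$. Colour each $Y$ of size at most $n$ by the resulting function of the first two arguments, extended arbitrarily where undefined. The number of colours is independent of $M$.

By the finite Ramsey theorem, for large $M$ there is an increasing $e:\xi\to M$ whose range is homogeneous in each size. Composing with $C[e]$ gives $\phi_\xi$.

Suppose $\kappa>\omega$. If $x$ labels $S$, the clusters of $s\mapsto\omega^{x_s}$ are the sets $\{t:t\ge s\}$ for non-leaves $s$. Such a cluster has level $x_s$, with digit 1 at $s$ and 0 elsewhere. Thus:

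> $(*)$ The $\omega^X$-type of $s\mapsto\omega^{x_s}$ depends only on $S$ and the $X$-type of $x$ on the non-leaves of $S$.

Choose $X_0\in\mathcal T$ with $|X_0|=\xi$, and put $X_{i+1}=\omega^{X_i}$. Then $|X_n|<\kappa$. Let $e:\xi\to|X_n|$ be the $n$-fold iterate of $\eta\mapsto\omega^\eta$. By $(*)$, the type of $e\circ x$ depends only on $S$ when $|S|\le n$.

Apply induction to $C[X_n]$ and compose with $C[e]$. The colour now depends only on the outer type, as required. ∎

## 4. Three lemmas on types

The first two lemmas apply to every typed ordinal built by the operations of Section 2.

**Lemma 2 (pullback).** *If $h:S'\to S$ is a morphism of shapes, then $h$ and the type of $x$ determine the type of $x\circ h$.*

*Proof.* We induct on the construction. The basic cases are clear.

For a sum, $h$ maps $h^{-1}U$ into $U$, and maps each remaining component into one component of $S\setminus U$. For a product, comparable nodes have equal $b$-values exactly when they lie in one fibre. So the fibres of $x\circ h$ are determined, and $h$ induces morphisms of the fibres and of the quotient shapes. In both cases induction applies.

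For a power, take a connected set $K\subseteq S'$ with at least two nodes. Let $\hat K$ be the least cluster containing $h(K)$. By (1), the level of $\hat K$ is the largest $\Delta$-value on an edge of $K$. The set $K$ is a cluster exactly when no neighbour outside $K$ is mapped into $\hat K$. So the new cluster tree is determined.

The map $K\mapsto\hat K$ is a level-preserving morphism of cluster trees. Also, $h$ induces digit-preserving morphisms $K^\circ\to\hat K^\circ$. Induction applies to all of these. ∎

Let $x,y$ label $S$ with the same root label $w$. Call them *interchangeable* if, whenever the root of $S$ is identified with a node labelled $w$ in another labelled shape, the two resulting labellings have the same type. This is an equivalence relation.

**Lemma 3 (finiteness).** *For fixed $S$ and $w$ there are finitely many interchangeability classes.*

*Proof.* By induction on the construction, we give finitely many data that determine the class. For finite ordinals and $\omega$, there are only finitely many labellings with root label $w$. For an epsilon number there is one class.

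For a sum, record the type and the class of the part containing the root. For a product, record the type, the class of the root fibre, and the class of the quotient. Gluing affects only these pieces, and does so by gluing at their roots.

For a power, let $K_1\supset\dots\supset K_p$ be the clusters containing the root. Their levels $b_i$ lie in the finite support of $w$. Let $\mathcal H_i$ consist of $K_i$ and those clusters avoiding the root whose least enclosing root cluster is $K_i$. Record the type, the levels $b_i$, and the classes of all $K_i^\circ$ and $\mathcal H_i$.

Now glue $S$ to a labelled shape $R$ at a node $r$. Clusters avoiding $r$ are unchanged. There is one cluster containing $r$ for each level at which $R$ or $S$ had one. So the recorded data and $R$ determine the new family of clusters.

The new labelled cluster tree arises by gluing each $\mathcal H_i$, at its root, to a labelled shape depending only on $R$, $r$ and the $b_i$. Likewise, the contracted cluster at level $b_i$ arises by gluing $K_i^\circ$ to such a shape. Exchanging these pieces one at a time proves that the data suffice. ∎

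For the third lemma, let $\mu$ be additively indecomposable with first factor $\lambda\notin\mathbb E$. Write $[\lambda]=\vartheta^{[\zeta]}$, and for distinct $x,y<\mu$ put
$$d(x,y)=\min\{\zeta,\Delta_\vartheta(x,y)\}.$$
Set $d(x,x)=-1$. Thus $d(x,y)=\zeta$ exactly when $x$ and $y$ have different quotients on division by $\lambda$.

The $[\mu]$-type of a triple $x>y>z$ determines how $d(x,y)$ compares with $d(y,z)$. For fixed $x$, the values $d(x,y)$ with $y<x$ form a finite set.

**Lemma 4 (perturbation).** *Let $x,y$ label $S$ in $\mu$. If $d(x_s,y_s)<d(x_s,x_t)$ whenever $s,t$ are adjacent, then $x$ and $y$ have the same $[\mu]$-type.*

*Proof.* This is trivial if $|S|=1$. Otherwise every $d(x_s,y_s)$ is below $\zeta$, so the fibres and quotient labels agree. Within a fibre, each edge keeps its $\Delta_\vartheta$-value and the digits of both endpoints at that value. So all clusters, levels and digit labellings agree. ∎

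## 5. No type can be avoided

**Theorem 5.** *Let $P$ have rank $\alpha$, and let $x,y$ be labellings of $P$ in $\alpha$. For each $n$-type $\tau$ of $[\alpha]$, there is a chain on which both $x$ and $y$ have type $\tau$.*

A *strategy* is a labelling $g:I(\alpha)\to\alpha$. We regard a decreasing sequence as a *play* consisting of *moves*. The strategy *answers* each move, knowing only the moves so far.

Let $|A|=\alpha$. Call $g$ *$N$-canonical from $A$* if, across all plays, the $[\alpha]$-type of the answers to any at most $N$ moves depends only on the $A$-type of those moves. We use two observations.

**(R1)** Suppose $A$ is Ramsey, and some fixed type $\tau^*$ is sent to $\tau$ by every $N$-canonical strategy from $A$. Then Theorem 5 holds for $\tau$. Indeed, colour the chains of $P$ by their pair of types under $x$ and $y$. The resulting morphism $\phi$ makes both $x\circ\phi$ and $y\circ\phi$ $N$-canonical.

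**(R2)** If Theorem 5 holds for $\alpha$, then every $N$-canonical strategy $g$ from $[\alpha]$ preserves types of length at most $N$. To see this, apply the theorem to $g$ and $s\mapsto\bar s$.

We prove Theorem 5 by induction on $\alpha$. If $\alpha=1$ or $\alpha\in\mathbb E$, there is at most one type of each length, and the result is immediate.

### Sums and products

Let $g$ be $N$-canonical from $[\alpha]$, where $N\ge\max(n,2)$. By (R1), it suffices to show that $g$ preserves types.

Suppose $\alpha=\mu_1+\dots+\mu_l$ with $l\ge2$. The 1-types are the $l$ consecutive intervals, and $g$ induces a non-decreasing map on them. This map is onto. Otherwise $g$ would label $I(\alpha)$ in a set of order type less than $\alpha$. So the map is the identity.

Restricting $g$ now gives canonical strategies for $\mu_1$ and for $\mu_2+\dots+\mu_l$. These preserve types by induction and (R2). The type of a tuple is determined by the types of its two parts, so $g$ preserves types.

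Suppose $\alpha=\pi_1\cdots\pi_l$ with $l\ge2$. A 2-type specifies the most significant coordinate in which the pair differs. Let $F$ be the map induced by $g$ on these $l$ types.

For $i<j$ there is a triple whose consecutive pairs have types $i,j$ and whose outer pair has type $j$. Hence $F(j)=\max\{F(i),F(j)\}$, so $F$ is non-decreasing. If $F$ omitted a coordinate, deleting that coordinate from the answers would label $I(\alpha)$ in a smaller product. So $F$ is the identity, and $g$ preserves fibres.

Playing below $\pi_1$ and taking remainders gives a canonical strategy for $\pi_1$. Playing multiples of $\pi_1$ and taking quotients gives one for $\pi_2\cdots\pi_l$. Both preserve types. By canonicity, $g$ preserves the type of any tuple inside one fibre, and of any tuple meeting each fibre at most once. These determine the type of an arbitrary tuple.

### Powers

Let $[\alpha]=\theta^B$ with $B=[\mu]$, as in (a) or (b). Put $\kappa=\theta$ in case (a) and $\kappa=\omega$ in case (b). We apply (R1) with $A=\kappa^B$.

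Let $g$ be $N$-canonical from $A$, with $N\ge4$. For moves $x,y$ of a play, write $\Delta(x,y)$ for $\Delta_\kappa(x,y)$. Write $\Delta'(x,y)$ for the $\Delta_\theta$-value of their answers.

Let $\lambda$ be the first factor of $\mu$. In both cases $\kappa^\lambda$ is a $\delta$-number exceeding $\theta$ and every factor of $\mu$. So we can fix $\gamma<\lambda$ with
$$\kappa^\gamma>\theta\mu+1.\tag{3}$$

**Step 1.** *For moves $x>y>z$, a strict inequality between $\Delta(x,y)$ and $\Delta(y,z)$ also holds for $\Delta'$.*

First consider triples below $\kappa^\lambda$. Since $[\lambda]$ has one 2-type, the triples with $\Delta(x,y)<\Delta(y,z)$ form one type. So do those with $\Delta(x,y)>\Delta(y,z)$.

Suppose the first type is answered with $\Delta'(x,y)\ge\Delta'(y,z)$. Every play in $[\kappa^\gamma,\kappa^\gamma\cdot2)$ can be followed by $0$. So any three of its moves satisfy
$$\Delta'(x,y)\ge\Delta'(y,0)\ge\Delta'(y,z).$$
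Label the first move by $\theta\mu$. Label a move $y$ immediately following $x$ by $\theta\cdot\Delta'(x,y)+a$, where $a$ is the digit at $\Delta'(x,y)$ of the answer to $y$. These labels strictly decrease. This labels $I(\kappa^\gamma)$ in $\theta\mu+1$, contradicting (3).

Suppose the second type is answered with $\Delta'(x,y)\le\Delta'(y,z)$. Open with $x=\kappa^\gamma$. Later moves $y>z$ then satisfy
$$\Delta'(x,y)\le\Delta'(y,z)=\Delta'(x,z).$$
Label $y$ by $\theta j+a$, where $a$ is the digit at $\Delta'(x,y)$ of the answer to $y$, and $j$ counts the exponents above $\Delta'(x,y)$ in the support of the answer to $x$. By (1), these labels strictly decrease. They lie below $\theta\omega\le\theta\mu$, again contradicting (3).

Now consider a general type whose two levels are $a<b$. The pair $(a+1,a)$ has the same $B$-type as a pair below $\lambda$, so the cases just proved apply to triples with those levels. Use the plays
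$$\kappa^b+\kappa^{a+1}+\kappa^a,\quad \kappa^b+\kappa^{a+1},\quad \kappa^b,\quad 0$$
and
$$\kappa^b\cdot2,\quad\kappa^{a+1},\quad\kappa^a,\quad0.$$
In the first, the inequality for moves $1,2,3$ implies the one for moves $1,2,4$, by (1). In the second, the inequality for moves $2,3,4$ implies the one for moves $1,3,4$. Canonicity completes Step 1.

Call moves $x_0>\dots>x_r$ a *descent* if their *levels* $\Delta(x_{i-1},x_i)$ strictly decrease. By Step 1, the *answer levels* $\Delta'(x_{i-1},x_i)$ then decrease too.

**Step 2.** *For a descent with at most $N$ moves, the levels and answer levels have the same $B$-type.*

To $(b_1,\dots,b_r)\in I(\mu)$ associate the play
$$\kappa^{2b_1+1},\ \kappa^{2b_1},\ \dots,\ \kappa^{2b_r+1},\ \kappa^{2b_r}.$$
The values of $\Delta$ and $\Delta'$ on its last two moves define two labellings of $I(\mu)$ in $\mu$. By induction, each $B$-type of a tuple is realized by both on a common chain. Take the first move of each corresponding pair, followed by the second move of the last pair. This descent satisfies the assertion for that type. Canonicity gives it for all descents of that type.

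**Step 3.** *In case (a), $\Delta(x,y)=\Delta(y,z)$ implies $\Delta'(x,y)=\Delta'(y,z)$.*

All triples with equal $\Delta$-values have one type. So if the assertion fails, they are all answered with the same strict inequality.

Suppose $\kappa=\omega$. Then $\lambda=\omega$, and Step 2 and (1) give the following.

> $(\dagger)$ The answer to a move $o$ determines a finite set $W$ containing $\Delta'(u,v)$ for all descents $o>u>v$ with levels of the form $(b+1,b)$.

Indeed, $\Delta'(o,u)$ lies in the support of that answer, and exceeds $\Delta'(u,v)$ by a finite amount. Now open with $\omega$ and continue with a sufficiently long play of integers. Its consecutive $\Delta'$-values lie in $W$, so they cannot be strictly monotone.

Suppose $\kappa>\omega$. If equality is answered with an increase, again open with $\omega$ and continue with integers $x_1>x_2>\cdots$. The values $\Delta'(\omega,x_i)$ strictly increase within a fixed finite support. This is impossible for a long enough play.

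If equality is answered with a decrease, convert plays in $\kappa\mu$ by the increasing map $\kappa b+a\mapsto\kappa^b(1+a)$. Consecutive $\Delta$-values are then non-increasing, so consecutive $\Delta'$-values strictly decrease. This labels $I(\kappa\mu)$ in $\mu+1$. But $\kappa\mu>\mu+1$, by (a) and uniqueness of factorization. This proves Step 3.

**Step 4.** *Reduction to cubes.*

Fix an integer $q\ge2$, with $q=2$ in case (b). A *cube* over the empty tuple is a single ordinal. A cube over $L=(b_1>\dots>b_r)$ is a decreasing tuple formed by $q$ consecutive cubes over $(b_2,\dots,b_r)$, with $\Delta=b_1$ between any two of them. This definition makes sense in base $\kappa$ and in base $\theta$. By Lemma 2, the type of a cube depends only on $q$ and the $B$-type of $L$.

Every $n$-type of $[\alpha]$ occurs inside a cube for some permitted $q$: realize its data as described before (2), using digits below $q$. By Lemma 2, it suffices to prove Theorem 5 for cube types.

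Take $N=\max(4,q^r)$. By (R1), it remains to find *one* play containing a cube over $L$ whose answers have the type of a cube over $L$.

In case (b), let $\vartheta$ and $d$ be as in Lemma 4. In case (a), put $\vartheta=2$. Then $\vartheta\mu=\mu$. Applying induction to the labelling $s\mapsto\vartheta\bar s$ of $I(\mu)$, we may assume that every $b_i$ is a multiple of $\vartheta$. In particular, $b_i\ge b_{i+1}+2$.

By Steps 1 and 3, the answers to a cube have the same cluster tree $\mathcal H$ as the cube. Let $\ell_K$ be the level of the cluster $K$ in the answers. We must arrange that $\ell$ has the $B$-type of the labelling that assigns $b_i$ to every cluster at depth $i$.

**Step 5.** *Construction of the play.*

We construct a cube together with an auxiliary labelling $m$ of $\mathcal H$, whose values we call *marks*. The construction is recursive. Let $\xi$ be a multiple of $\kappa^{b_i+2}$. To play a cube over $(b_i,\dots,b_r)$ within $[\xi,\xi+\kappa^{b_i+2})$, first make an opening that determines a finite set $W$.

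- In case (a) with $\kappa>\omega$, play $\xi+\kappa^{b_i}(\omega+1)$ and $\xi+\kappa^{b_i}\omega$. Let $W$ consist of their $\Delta'$-value.
- In case (a) with $\kappa=\omega$, play $o=\xi+\omega^{b_i+1}$. Take $W$ from $(\dagger)$.
- In case (b), play $o=\xi+\omega^{b_i+1}$. Let $W$ be the support of its answer.

Next choose a large integer $p$. For $j=p-1,\dots,0$, recursively play a marked cube over $(b_{i+1},\dots,b_r)$, with $\xi+\kappa^{b_i}j$ in place of $\xi$. If $i=r$, just play these $p$ ordinals. We will keep $q$ of these subcubes to form the new cube $K$.

In case (a), put $m_K=\ell_K$. Whichever subcubes we keep, this lies in $W$, by Step 3 or $(\dagger)$.

In case (b), put $m_K=\Delta'(o,v)$ for any later move $v$ in this construction. By Step 1, this is independent of $v$ and exceeds the marks of the subcubes. It lies in $W$ by (1).

It remains to choose the subcubes. If $i=r$, any choice will do. Otherwise, for each subcube and each $w\in W$ above its root mark, record the interchangeability class of its marked cluster tree with a new root labelled $w$ adjoined. In case (b), also record the $d$-distance from $w$ to its root mark.

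By Lemma 3, the number of possible records has a finite bound that is known before $p$ is chosen. Take $p$ large enough, and keep $q$ subcubes with identical records.

**Step 6.** *The answers have the required type.*

First, the marks along any branch of $\mathcal H$ that always takes the last subcube have the type of $L$. In case (a), this is Step 2. In case (b), the openings along the branch, followed by a point of its innermost cube, form a descent with levels $b_i+1$. Its answer levels are the marks. So Step 2 and Lemma 4 apply.

At every node of $\mathcal H$, the marked subtrees attached to it are interchangeable. Replace all subtrees at the root by copies of the last one, and repeat inside each copy. This does not change the $B$-type. The final labelling depends only on depth and agrees with the last branch. By Lemma 2, $m$ therefore has the type required in Step 4.

In case (a) we are done, since $m=\ell$. In case (b), by Lemma 4 it suffices to prove
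$$d(m_K,\ell_K)<d(m_K,m_J)\quad\text{whenever }J,K\text{ are adjacent in }\mathcal H.\tag{4}$$
Let $K$ have depth $i$. Let $u$ and $v$ belong to its first and second halves, and write $o_K,o_J$ for the openings.

If $J$ is the parent of $K$, then $(o_J,o_K,u,v)$ is a descent with levels $(b_{i-1}+1,b_i+1,b_i)$. Its answer levels are $(m_J,m_K,\ell_K)$.

If $J$ is the second child of $K$, then $(o_K,u,o_J,v)$ is a descent with levels $(b_i+1,b_i,b_{i+1}+1)$. Its answer levels are $(m_K,\ell_K,m_J)$.

In either triple of levels, $d(b_i+1,b_i)=0$ and the other distances are positive. Step 2 transfers this comparison to the answer levels, giving (4). Finally, the marks of the two children have the same distance from $m_K$, because their records agree. So (4) holds for the first child too.

This completes the proof of Theorem 5. ∎

## 6. Proofs of Theorems A and B

The image of a morphism can contain chains that are not images of chains. The next lemma removes them.

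**Lemma 6.** *If $\phi:T\to P$ is a morphism of well-founded trees, then $\phi$ is an order embedding on some $T_0\subseteq T$ with $\operatorname{rk}T_0=\operatorname{rk}T$ and $\rho_{T_0}=\rho_T|_{T_0}$.*

*Proof.* Induct on $\alpha=\operatorname{rk}T$. If $\alpha=\beta+1$, keep one node of rank $\beta$ and apply induction to its descendants.

Let $\alpha$ be a limit. Adjoin a least node to $P$. Choose a maximal $p$ such that $\{t:\phi(t)>p\}$ has rank $\alpha$. For each child $c$ of $p$, put $U_c=\{t:\phi(t)\ge c\}$.

The set $\phi^{-1}(c)$ consists of minimal nodes of $U_c$. So $\operatorname{rk}U_c<\alpha$, by maximality of $p$. These ranks have supremum $\alpha$. The sets $U_c$ are upward closed and pairwise incomparable, and their images are pairwise incomparable too. Apply induction to each $U_c$ and take the union. ∎

*Proof of Theorem A.* Apply Proposition 1 to the colouring that records both the given colour and the $P$-type. The resulting strategy $\rho_P\circ\phi$ is $n$-canonical, so it preserves types by (R2). With $T_0\subseteq I(\alpha)$ from Lemma 6, the subtree $Q=\phi(T_0)$ proves part 1. Part 2 is Theorem 5, applied to the given subtree with both labellings equal to $\rho_P$. ∎

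*Proof of Theorem B.* The case $\beta=\omega$ follows from $t_n(\omega)=1$. Assume $\beta>\omega$.

For sufficiency, put $X_0=[\beta^*]$ and $X_{j+1}=\omega^{X_j}$. Then $|X_j|=\exp_j(\beta^*)$. The typed ordinal $X_0$ has one 2-type. By $(*)$, the $(n-2)$-fold iterate of $\eta\mapsto\omega^\eta$ therefore sends all decreasing $n$-tuples from $\beta^*$ to one $X_{n-2}$-type. Proposition 1 and Lemma 6 give a monochromatic subtree of rank $\beta^*$, and hence one of rank $\beta$.

For necessity, let $\alpha<\exp_{n-2}(\beta^*)$. By induction on $n$, we colour the decreasing $n$-tuples from $\alpha$ so that no tree of rank $\beta$ has a monochromatic labelling in $\alpha$.

For $n=2$, we may assume $\alpha\ge\beta$. The largest $\delta$-number $\pi\le\alpha$ is below $\beta$, and $\alpha\le\pi^l$ for some finite $l$. Colour pairs by $\Delta_\pi$. A monochromatic labelling yields a labelling in $\pi$ by a single digit, which is impossible in rank $\beta$.

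For $n\ge3$, choose $\gamma<\exp_{n-3}(\beta^*)$ with $\alpha\le2^\gamma$. Consecutive $\Delta_2$-values in a tuple are never equal. Record which of the first two is larger. If all $n-1$ values decrease, also record their colour under the colouring for $\gamma$.

Suppose a tree of rank $\beta$ has a monochromatic labelling $x$. Delete its nodes of rank below $n$. The rank remains $\beta$, and now all triples have the same comparison.

If the comparison is an increase, then (1) bounds the length of the chains above a node $t$ by $|\operatorname{supp}x_t|$. This gives $\beta\le\omega$, a contradiction.

If it is a decrease, split the children $u$ of each node $t$ according to the finitely many values of $\Delta_2(x_t,x_u)$. Keep one class attaining the supremum that defines the rank of $t$. This pruning preserves ranks. The chosen values form a monochromatic labelling in $\gamma$ of the non-leaves, which still have rank $\beta$. This contradicts the induction hypothesis.

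Finally, for $n\ge3$ and infinite $\alpha$, the inequality $\alpha\ge\exp_{n-2}(\alpha^*)$ holds exactly when $2^\alpha=\alpha$. For finite $m$, we have $t_n(m)=\binom mn$, which is at most 1 exactly when $m\le n$. ∎

## 7. The ordinal of a thin set theorem

Fix $n$ and $k$. Let $\pi$ be the least $\delta$-number above $\omega$ with $t_n(\pi)<k$. Since $t_n(\varepsilon_0)=1$, we have $\pi\le\varepsilon_0$.

### Lower bound

Let $T=\mathsf{RCA}_0+\mathsf{TS}^n_k$. Form $T^+$ by adding all true sentences saying that a primitive recursive tree has an infinite path.

An observation going back to Kreisel gives $|T^+|=|T|$. Indeed, finitely many of the new axioms combine into one, about a tree $S$. If this axiom lets $T$ prove that $R$ has no path, then $T$ proves that the levelwise product of $R$ and $S$ has no path. That product has the rank of $R$.

We show by external induction that $T^+$ proves every $\alpha<\pi$ well ordered, in the usual notation. The theory $\mathsf{RCA}_0$ proves that $\omega$ is well ordered and that well orders are closed under products. So only $\delta$-numbers $\alpha>\omega$ need attention.

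For such $\alpha<\pi$ we have $t_n(\alpha)\ge k$. Merge the types into $k$ nonempty colour classes. For each $i<k$, let $R_i\subseteq I(\alpha)$ consist of the sequences with no $n$-subsequence of colour $i$. By Theorem A, $R_i$ has rank $\beta_i<\alpha$.

The existence of this colouring, together with labellings $R_i\to\beta_i$, is a true statement of the form $\exists g\,\forall m\,\psi(g{\restriction}m)$ with $\psi$ primitive recursive. So $T^+$ proves it.

Reason in $T^+$. An infinite descending sequence in $\alpha$ has an infinite subsequence omitting some colour $i$. The labelling of $R_i$ turns this into a descending sequence in $\beta_i$, contrary to the induction hypothesis. Hence $|T|\ge\pi$.

### Upper bound

We use Paris's density notion, as in [PY]. A nonempty finite set $X$ of integers greater than 3 is *0-dense* if $|X|>\min X$. It is *$(j+1)$-dense* if both conditions hold:

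- **(D1)** Every $k$-colouring of $[X]^n$ omits a colour on some $j$-dense subset.
- **(D2)** Every partition of $X$ into at most $\min X$ intervals has a $j$-dense part.

Density is preserved by supersets, and $(j+1)$-density implies $j$-density. The next lemma is the standard indicator construction. Here $\mathrm{Cod}(M/J)$ consists of the traces on $J$ of $M$-finite sets.

**Lemma 7.** *Let $M\models\mathrm I\Sigma_1$ be countable, and let $Z$ be $c$-dense in $M$ for a nonstandard $c$. There is a cut $J$ in which $Z\cap J$ is unbounded and such that*
$$(J,\mathrm{Cod}(M/J))\models\mathsf{WKL}_0+\mathsf{TS}^n_k.$$

*Proof.* Construct $Z=Z_0\supseteq Z_1\supseteq\cdots$, each of nonstandard density. Interleave the following tasks, repeating each infinitely often.

- Remove the minimum, using (D2).
- For each $M$-finite $E$, if $|E|<\min Z_i$, use (D2) to make $E$ avoid $(\min Z_{i+1},\max Z_{i+1}]$.
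- For each $M$-finite $k$-colouring of $[Z]^n$, use (D1) to omit a colour.

Let $J$ be the downward closure of $\{\min Z_i:i<\omega\}$. Every $Z_i\cap J$ is unbounded in $J$. The second task makes $J$ semi-regular, and semi-regular cuts give models of $\mathsf{WKL}_0$ [PY, §1]. The third task gives $\mathsf{TS}^n_k$. ∎

Let $D_j$ be the tree of sets that are not $j$-dense, ordered by end-extension. We claim that $\operatorname{rk}D_j<\pi$ for every $j$. The tree $D_0$ has rank $\omega$. Suppose $D_j$ has rank $\beta<\pi$.

Let $E_1$ be the tree of pairs $(X,f)$ in which $f$ violates (D1), ordered by extension. Colour a chain $(X_1,f_1)<\dots<(X_n,f_n)$ by $f_n(\max X_1,\dots,\max X_n)$.

If $\operatorname{rk}E_1\ge\pi$, Proposition 1 gives a morphism $\phi:I(\pi)\to E_1$ using at most $t_n(\pi)<k$ colours. For $s\in I(\pi)$, collect the maxima of the sets in $\phi(u)$ for $u\le s$. The resulting set omits a colour of the colouring in $\phi(s)$, so it is not $j$-dense. This defines a morphism $I(\pi)\to D_j$, a contradiction. Thus $\operatorname{rk}E_1<\pi$.

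Let $E_2$ be the analogous tree of sets with a partition violating (D2). If the partition has $h$ parts and last part $Y$, use the label
$$\beta\cdot(\min X-h)+\rho_{D_j}(Y).$$
This shows that $\operatorname{rk}E_2\le\beta\omega<\pi$.

Each $X\in D_{j+1}$ has finitely many witnesses in $E_1\sqcup E_2$, and at least one. Label $X$ by their maximum rank. Witnesses restrict to initial segments, so these labels strictly decrease. This proves the claim.

Now let $R$ be a primitive recursive tree of rank at least $\pi$. Code its nodes by integers above 3 that increase under extension. There is no morphism $R\to D_j$. So for every $j$, some chain of $R$ has a $j$-dense set of codes.

A countable nonstandard model of true arithmetic therefore contains such a set for a nonstandard $j$. Lemma 7 gives a model of $\mathsf{WKL}_0+\mathsf{TS}^n_k$ in which $R$ has an infinite path. Hence $|\mathsf{WKL}_0+\mathsf{TS}^n_k|\le\pi$. This proves Theorem C. ∎

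### Computing the ordinal

Put $\Omega_0=\omega^\omega$ and $\Omega_{i+1}=\omega^{\Omega_i}$, so that $[\Omega_{i+1}]=2^{[\Omega_i]}$.

By (2), replacing an exponent by its first factor cannot increase any type count. By induction, every $\delta$-number strictly between $\omega$ and $\varepsilon_0$ therefore has some $\Omega_i$ at or below it with no more types on any shape.

A cluster tree on $S$ has fewer than $|S|$ nodes. Another induction shows that $t_{[\Omega_i]}(S)$ is constant for $i\ge|S|-2$. So for $n\ge2$, the ordinal in Theorem C is the first of $\Omega_0,\dots,\Omega_{n-2},\varepsilon_0$ with $t_n<k$.

For the examples, let $V$ be a root with two children. Formula (2) gives $t_{[\Omega_0]}(V)=5$. For $i\ge1$ it gives $t_{[\Omega_i]}(V)=3$ and $t_3(\Omega_i)=2$. It also gives
$$t_4(\Omega_{i+1})=4t_3(\Omega_i)+t_{[\Omega_i]}(V).$$
Hence $t_4(\Omega_i)=13,17,11,11,\dots$, as stated in the introduction.

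## 8. Proof of Theorem D

### Conservation

Assume $k>\mathrm{Fub}(n-1)$. A finite set is *$\omega^0$-large* if it is nonempty. A set $X$ is *$\omega^{d+1}$-large* if $X\setminus\{\min X\}$ contains $\min X$ consecutive $\omega^d$-large sets. We use the following published result.

**Generalized Parsons theorem [PY].** *Let $\psi(F)$ be a $\Sigma_1$ formula with no other free variables. Suppose $\mathsf{RCA}_0$ proves that every infinite set has a finite subset satisfying $\psi$. Then, for some standard $d$, it proves that every $\omega^d$-large set with minimum above 3 has such a subset.*

The next construction is related to the grouping arguments of [PY, KY]. For $a\ge2$, a *$(0,a)$-block* is a singleton $\{x\}$ with $x>a$. An *$(m+1,a)$-block* consists of at least $a$ consecutive sets $Y_1<Y_2<\cdots$, where $Y_1$ is an $(m,a)$-block and $Y_{i+1}$ is an $(m,\max Y_i)$-block. The decomposition is part of the data. Decreasing $a$ preserves being a block.

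Two points *split at level $i$* if their smallest common sub-block has depth $i+1$. The *pattern* of an increasing tuple is the sequence of levels at which its consecutive entries split.

**Lemma 8.** *For standard $m,n$, $\mathsf{RCA}_0$ proves the following. For all $a\ge2$ and $K$, every infinite set has a finite subset $Z$ such that every $K$-colouring of $[Z]^{\le n}$ depends only on patterns on some $(m,a)$-block in $Z$.*

*Proof.* We induct externally on $m$. The case $m=0$ is trivial.

For the step, choose $r$ sufficiently large in terms of $a,K,m,n$. By $\Sigma^0_1$-induction, choose $Z_1<\dots<Z_r$ in the infinite set so that $Z_i$ satisfies the lemma for $m,a_i,K_i$. Here $a_1=a$ and $a_i=\max Z_{i-1}$ for $i>1$. The number $K_i$ is specified below. Let $Z=\bigcup Z_i$.

Given a colouring $f$, choose $(m,a_i)$-blocks $Y_i\subseteq Z_i$ from right to left. After choosing $Y_i$, fix a set $V_i\subseteq Y_i$ containing a representative of every pattern of at most $n$ points that occurs there. Its size can be bounded in terms of $m,n$ alone.

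Choose $Y_i$ so that the colouring
$$s\longmapsto\bigl(f(u\cup s\cup v)\bigr)_{u,v}$$
depends only on the pattern of $s$. Here $u\subseteq\bigcup_{h<i}Z_h$, $v\subseteq\bigcup_{h>i}V_h$ and $|u\cup s\cup v|\le n$. The number of colours has an elementary bound in $K,r,a_i$, which we take as $K_i$.

Given a tuple in $\bigcup Y_i$, replace its parts by their representatives, from right to left. Its colour does not change. Thus the colour depends only on the indices of the blocks met and on the patterns of the parts.

Colour each set of at most $n$ indices by this partial function of the patterns. The number of colours is independent of $r$. By the finite Ramsey theorem and the choice of $r$, there are $a$ indices homogeneous in each size. Their blocks form the required $(m+1,a)$-block. ∎

Fix a standard $d$. By the finite Ramsey theorem, there is a standard $m$ with the following property. For every $k$-colouring of the patterns in $m^{n-1}$, there is a set of $2d$ levels on which the colour depends only on the weak order of the pattern.

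Apply Lemma 8 with this $m$. At each of the other levels, keep only the first sub-block. This leaves a $(2d,a)$-block carrying at most $\mathrm{Fub}(n-1)<k$ colours.

Every $(2d,a)$-block contains an $\omega^d$-large set. For the inductive step, take $x=\max Y_1$ and use $x$ sub-blocks of $Y_2$. So $\mathsf{RCA}_0$ proves:

> $(\ddagger)$ Every infinite set has a finite subset $Z$ such that every $k$-colouring of $[Z]^n$ omits a colour on an $\omega^d$-large subset.

We deduce that, for each standard $j$, $\mathsf{RCA}_0$ proves that every infinite set has a $j$-dense subset. This is clear for $j=0$. Given it for $j$, the Parsons theorem provides a $d$ such that $\omega^d$-large sets above 3 are provably $j$-dense.

For an infinite set $X$ above 3, take an initial segment containing a set $Z$ from $(\ddagger)$ and also $\min X$ consecutive $j$-dense sets. The set $Z$ gives (D1). A partition into at most $\min X$ intervals leaves one of the $j$-dense sets uncut, which gives (D2).

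Finally, suppose a sentence $\forall X\forall a\exists y\forall z\,\psi$, with $\psi$ bounded, fails in a countable nonstandard model of $\mathsf{RCA}_0$. Fix witnesses $X,a$. The model contains an infinite sequence $a<x_0<x_1<\cdots$ such that
$$\forall y<x_i\ \exists z<x_{i+1}\ \neg\psi$$
for every $i$. By $\Sigma^0_1$-overspill, it has a subset of nonstandard density. The sentence still fails in the model supplied by Lemma 7. This proves conservation.

### Sharpness

Assume $2\le k\le\mathrm{Fub}(n-1)$, and use cubes in base $\omega$ with $q=n$. We show, by external induction on $r$, that $\mathsf{RCA}_0$ proves:

> For every $m$, every infinite descending sequence in $\omega^m$ contains a cube with $r$ levels.

The case $r=0$ is trivial. For the step, apply the assertion to tails and search repeatedly. This gives an infinite sequence of consecutive cubes with $r$ levels.

Say that two of these cubes *conflict* if they have the same top level $b$ and their first points agree at all exponents above $b$. For $r=0$ there are no conflicts. Along the later cubes conflicting with a given cube, the digits at $b$ of the first points strictly decrease. So their number is bounded by a digit of the given cube. By $\Sigma^0_1$-induction, there are arbitrarily large finite families without conflicts.

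In a large enough family, more than $(q-1)^m$ cubes have the same levels. A tree of depth $m$ with branching at most $q-1$ has at most $(q-1)^m$ leaves. Hence $q$ of their first points have all pairwise $\Delta$-values equal. There are no conflicts, so this common value exceeds the levels of the cubes. These $q$ cubes form a cube with $r+1$ levels, completing the induction.

A cube with $q=n$ and $n-1$ levels realizes every weak order on $n-1$ consecutive $\Delta$-values. Suppose there is an infinite descending sequence in $\omega^\omega$. Colour its $n$-tuples by these weak orders, merged into $k$ nonempty classes. Every infinite subsequence has all $k$ colours, contradicting $\mathsf{TS}^n_k$.

Thus $\omega^\omega$ is well ordered. Over $\mathsf{RCA}_0$, this implies the totality of the Ackermann function, a $\Pi^0_2$ sentence that $\mathsf{RCA}_0$ does not prove. ∎
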